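\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bA}{\bar A}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\allowdisplaybreaks

\title{\bf The Exact Gaussian Wave Function of\\
Einstein--Yang-Mills Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We solve the coupled linearized Einstein--Yang-Mills equations about the
$SO(4)$-symmetric no-boundary saddle point, for any compact gauge group and
any embedding of $SU(2)$. This gives the quadratic part of the semi-classical
exponent in closed form for all tensor, vector and scalar harmonics, with no
expansion in the harmonic order, the background field or the strength of the
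graviton--gluon mixing. For the gauge group $SO(3)$, and a background between
the vacuum and the sphaleron, we show that all modes are damped at late times
if and only if $H^2/e^2$ lies below an explicit critical value. One graviton
helicity is enhanced by a factor which we compute, and the other is unchanged.
\end{abstract}

\section{Introduction}

A proposal for the initial state of the universe has to determine the state of
the inhomogeneous modes as well as that of the background. For the no-boundary
proposal \cite{HH} with a scalar field this was done by Halliwell and Hawking
\cite{HaHa}. Non-Abelian gauge fields are harder. An isotropic background ties
colour indices to spatial indices, and gauge and metric perturbations then mix
at linear order in the tensor, vector and scalar sectors.

The symmetric Einstein--Yang-Mills (EYM) model and its wave function were
obtained in \cite{BMPV,BM}. The work closest to ours is that of Kapetanakis,
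Koutsoumbas, Lukas and Mayr \cite{KKLM}, who derived the second order Lagrangian
for the group $SO(3)$. They found the wave function at leading order for large
harmonic order $n$, and for a pure gauge background. In both cases the mixing
disappears. For the tensor modes they also found the first correction at large
$n$. Lukas \cite{Lukas} applied the formalism to wormhole states, in the
decoupled limit.

Later studies of general perturbations of symmetric Yang-Mills (YM) fields on
$S^3$ \cite{KLP,Friedan} concern oscillating backgrounds and a frozen metric.
In flat cosmologies an isotropic $SU(2)$ field is known to produce chiral
gravitational waves and a tensor instability \cite{DP,AMW,BC}. To our knowledge
the coupled no-boundary problem has not been solved at finite $n$ for a
background with non-zero field strength.

We solve it here. The answer is eq.~(\ref{master}), whose explicit form is
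given by (\ref{IT})--(\ref{IS}) for the modes which mix with gravity and by
(\ref{fgen}) for all others. It contains the wave functions of \cite{KKLM} as
limits. It also decides when the perturbations are damped, a question which
turns out to depend on the lowest harmonics.

Several ingredients are borrowed. We complete the YM action to a square as in
\cite{BPST}. Expansions about the self-dual sector appear in \cite{CS} and, for
wave functions on a fixed de Sitter space, in \cite{SD}. The response of
instantons to a change of metric is studied in \cite{BNT,BMS}, and the radial
functions of appendix A are those of 't~Hooft \cite{tH}. Our main observation is
that on a four-ball the departure from self-duality has at most one amplitude
per harmonic. The gravitational back reaction can therefore be summed exactly.

Section 2 describes the background and section 3 the harmonic analysis. In
section 4 we reduce the perturbed model to quadratures, which are performed in
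section 5. Section 6 treats the damping of the modes and section 7 contains our
conclusions. Two appendices give the modes of general isospin and the estimates
needed in section 6.

\section{The Action and the Symmetric Background}

We set $8\pi G=1$ and use the Euclidean action
\begin{equation}
I=-\frac12\int\!\sqrt g\,(\mathcal R-6H^2)-\oint\! K
+\frac1{4e^2}\int\!\sqrt g\,F_{\mu\nu}\cdot F^{\mu\nu}.
\end{equation}
Let $T_a$, with $[T_a,T_b]=\epsilon_{abc}T_c$, span an $su(2)$ subalgebra of the
compact gauge algebra. The invariant product is normalized so that the $T_a$
are orthonormal, which absorbs the embedding index into $e$. On the unit $S^3$,
of volume $V=2\pi^2$, we use an orthonormal frame with
$d\omega^a=-\epsilon_{abc}\,\omega^b\wedge\omega^c$.

Write the metric as
\begin{equation}
ds^2=a(\eta)^2\left[N^2d\eta^2+h_{ij}(\omega^i+N^id\eta)(\omega^j+N^jd\eta)\right],
\qquad -\infty<\eta\le0 ,
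\end{equation}
and put $B^i=\frac12\epsilon^{ijk}F_{jk}$. The YM action is identically
\begin{equation}\label{square}
I_{YM}=\frac1{2e^2}\int\frac{\sqrt h}{N}\,h^{ij}P_i\cdot P_j-\frac{{\rm CS}[A]}{e^2},
\qquad
P_i=F_{\eta i}-N^kF_{ki}+\frac{N}{\sqrt h}\,h_{ij}B^j .
\end{equation}
Here CS is the Chern--Simons functional of the boundary field, normalized by
$\delta{\rm CS}=\oint B^i\cdot\delta A_i$.

The no-boundary background \cite{BM} has $N=1$, $N^i=0$, $h_{ij}=\delta_{ij}$ and
\begin{equation}
A_i=(1+\chi)T_i,\qquad \chi=\frac{\Delta'}{\Delta},\qquad
\Delta=\cosh\eta+\chi_0\sinh\eta,\qquad a^{-1}=H\cosh(\eta-\eta_a).
\end{equation}
With $u=1-\chi^2$ and $t=-a'/a$ one has
\begin{equation}\label{flow}
\chi'=u=u_0\Delta^{-2},\qquad t'=1-t^2=H^2a^2 .
\end{equation}
Thus $F_{\eta i}=uT_i=-B^i$, so that $P_i$ and the stress tensor vanish. We take
$\chi_0<1$, for which $\chi\to-1$ as $\eta\to-\infty$. The saddle points which
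start at $\chi=+1$ follow by parity, and together these are the four branches
considered in \cite{KKLM}. From now on $a,t,\chi,u$ denote boundary values
whenever they occur in a final result.

If $Ha<1$ we take $\eta_a>0$. The geometry is then less than a hemisphere and
$t=-\sqrt{1-H^2a^2}$. If $Ha>1$ there are two complex conjugate saddle points,
with $\eta_a=-i\tau$, $0<|\tau|<\pi/2$ and $t=i\tan\tau$. We call these the
Euclidean and the Lorentzian regions. In both,
\begin{equation}
I_0=-\frac{2V}{H^2}(1+t^3)+\frac{V}{e^2}(1+\chi)^2(2-\chi).
\end{equation}

For perturbed boundary data we define $a$ by requiring that the volume be
$Va^3$, and $\chi$ by orthogonal projection of $A_i$ on the constant field
$T_i$. Up to a prefactor, each saddle point contributes
\begin{equation}
\Psi\sim\exp(-I_0-VI_2-\cdots),
\end{equation}
where $I_2$ is quadratic in the boundary perturbations. As in \cite{HaHa,KKLM},
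the perturbations of $N,N^i,h_{ij}$ and $A$ must die out at $\eta\to-\infty$. We
call them regular if they do so exponentially.

\section{Harmonic Analysis}

Let $\la X,Y\ra$ be the average of $X_i\cdot Y_i$ over $S^3$, let $D_i$ be the
background covariant derivative, and let $-C$ be the covariant curl. The frame
derivatives act as $-2i\bL_a$, the commutator with $T_a$ acts as $-i\bT_a$, and
$(\bS_a)_{bc}=-i\epsilon_{abc}$ acts on the vector index. Therefore
\begin{equation}\label{C}
C=2\,\bL\cdot\bS+2+(1+\chi)\,\bT\cdot\bS .
\end{equation}
This symmetric operator preserves the orbital spin $L$, the isospin $T$ and the
total spin $J$. By a harmonic we mean one of the resulting blocks. It is spanned
by those states $|\ell\ra$, with spin $\ell=L-1,L,L+1$ of $\bL+\bS$, which the
triangle rules allow. At $\chi=-1$ the eigenvalues of $C$ on these states are
$-2L$, $0$ and $2L+2$.

We shall need the regular solutions of
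\begin{equation}\label{feq}
f'=-Cf,\qquad D_if_i=0 .
\end{equation}
The first equation has a regular singular point at $e^{2\eta}=0$. By the
eigenvalues just listed, it has one regular solution, up to scale, if the
harmonic contains $\ell=L-1$, and none otherwise. The second equation then holds
automatically. Indeed $(D_if_i)'=[F_{\eta i}+B^i,f_i]=0$, and $D_if_i$ vanishes
at $-\infty$. Appendix A gives $f$ for all $L,J,T$. We define
\begin{equation}
\cN=\int_{-\infty}^0\la f,f\ra\,d\eta>0 .
\end{equation}

Only the triplet spanned by the $T_a$ will couple to gravity. For
$X_i=X_{ia}T_a$, regarded as a tensor on $S^3$,
\begin{equation}\label{curl}
-(CX)_{ia}=\epsilon_{ijk}\nabla_jX_{ka}+\chi(\delta_{ia}X_{kk}-X_{ai}),\qquad
(D_iX_i)_a=\nabla_iX_{ia}+\chi\,\epsilon_{aib}X_{ib}.
\end{equation}
We use real scalar, transverse vector and transverse traceless harmonics
$Q,S_i,G_{ia}$ of order $n$ and unit mean square \cite{HaHa}. The last two are
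eigenfunctions of the curl with eigenvalue $\lambda=\pm n$. We abbreviate
\begin{equation}
k^2=n^2-1,\qquad m=n^2-4,\qquad b=n-\chi,\qquad p=t-\chi ,
\end{equation}
so that $\nabla^2Q=-k^2Q$. The gauge perturbation is expanded as
\begin{gather}
\bA_{ia}=(\mu G+\rho Y_1+\nu Y_2+\alpha X_1+\beta X_2+\gamma X_3)_{ia},\\
Y_1=\epsilon_{iak}S_k,\qquad Y_2=\nabla_iS_a+\nabla_aS_i,\nonumber\\
X_1=\delta_{ia}Q,\qquad X_2=\epsilon_{iak}\nabla_kQ,\qquad
X_3=(\nabla_i\nabla_a+\delta_{ia})Q .\nonumber
\end{gather}
The squared norms of $Y_1,Y_2,X_1,X_2,X_3$ are $2,\ 2m,\ 3,\ 2k^2,\ m(n^2-2)$.
The only non-zero cross product is $\la X_1,X_3\ra=-m$. Tensor harmonics begin at
$n=3$. For $n=2$ the tensors $Y_2$ and $X_3$ vanish, and $n=1$ is the background
mode. Commuting derivatives in (\ref{curl}) gives
\begin{equation}\label{table}
\begin{aligned}
-CG&=(\lambda-\chi)G, & -CX_1&=2\chi X_1-X_2,\\
-CY_1&=(\tfrac\lambda2+\chi)Y_1-\tfrac12Y_2, & -CX_2&=-(n^2-2)X_1+\chi X_2-X_3,\\
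-CY_2&=-\tfrac m2Y_1+(\tfrac\lambda2-\chi)Y_2,\qquad & -CX_3&=-\chi(mX_1+X_3).
\end{aligned}
\end{equation}
The condition $D_i\bA_i=0$ reads
\begin{equation}\label{coulomb}
m\nu=(2\chi-\lambda)\rho,\qquad m\gamma=\alpha+2\chi\beta .
\end{equation}

For $T=1$ we have $n=L+J+1$. The state $\ell=L-1$ occurs exactly when $n\ge3$ and
$J=L-2$, $L-1$ or $L$. These are the tensor and vector harmonics with
$\lambda=+n$ and the scalar harmonics. Substitution in (\ref{table}) shows that
the regular solutions are
\begin{equation}\label{modes}
\begin{aligned}
f^T&=e^{n\eta}\Delta^{-1}G,\qquad
f^V=e^{n\eta}\Big[Y_1-\frac{n-2\chi}{m}Y_2\Big],\\
f^S&=e^{n\eta}\Delta\Big[(\chi b-k^2)X_1+bX_2+\frac{3\chi b-k^2}{m}X_3\Big].
\end{aligned}
\end{equation}

Our integrals will be expressed through two functions of $\xi=(1+\chi)/2$,
\begin{equation}\label{PhiTheta}
\begin{aligned}
\Phi&=\int_{-\infty}^0\frac{e^{2n\eta}}{\Delta^2}\,d\eta
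=\frac{{}_2F_1(2,1;n+2;\xi)}{2(n+1)},\\
\Theta&=3\int_{-\infty}^0\frac{e^{2n\eta}}{\Delta^4}\,d\eta
=\frac{3\,{}_2F_1(4,1;n+3;\xi)}{2(n+2)} .
\end{aligned}
\end{equation}
They are elementary, since the integrands are rational in $e^{2\eta}$. If the
boundary is moved along a fixed background, they obey
\begin{equation}\label{PhiODE}
\Phi'=1-2b\Phi,\qquad \Theta'=3-2(n-2\chi)\Theta .
\end{equation}
They are related by
\begin{equation}
\psi\equiv u\Theta=n+\chi-2k^2\Phi ,
\end{equation}
because both sides solve $\psi'+2b\psi=3u$ and are bounded at $-\infty$.

From (\ref{modes}) we find
\begin{align*}
\la f^V,f^V\ra&=\tfrac4m\,e^{2n\eta}(n^2-2n\chi-2u),\\
\la f^S,f^S\ra&=\tfrac{2k^2}m\,e^{2n\eta}\Delta^2
\left[2n^4-8n^2+3-(4n^3-10n)\chi+6k^2\chi^2-6n\chi^3+3\chi^4\right].
\end{align*}
The norms, which can be checked by differentiation, are
\begin{gather}
\cN^T=\Phi,\qquad \cN^V=\frac4m\Big(\frac n2-\chi-u\Phi\Big),\qquad
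\cN^S=\frac{k^2}{m}R,\label{norms}\\
R=2n^3-5n-6k^2\chi+9n\chi^2-6\chi^3 .\nonumber
\end{gather}

\section{The Perturbed Model}

Since $P_i$ vanishes on the background, we need it only to first order:
\begin{equation}\label{Pbar}
\bar P=\bA'-D\bA_\eta-C\bA-u\Gamma,\qquad
\Gamma_{ia}=(\delta N-\tfrac12\delta h_{kk})\delta_{ia}+\delta h_{ia}-\epsilon_{iak}N^k .
\end{equation}
Denote the metric perturbation by $\bar g$. By (\ref{square}) the complete second
order action is
\begin{equation}\label{I2}
I_2=I_{GR}[\bar g]+\frac1{2e^2}\Big[\la\bA,C\bA\ra_{\eta=0}
+\int\la\bar P,\bar P\ra\,d\eta\Big],
\end{equation}
where $I_{GR}$ is the second order action of pure gravity with a cosmological
constant. At complex saddle points all products are extended bilinearly.

Variation of $\bA_i$ and $\bA_\eta$ shows that $\bar P$ solves (\ref{feq}). Hence
$\bar P=cf$ in each harmonic, with a single constant $c$. The Einstein equations
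are then those of the functional
\[
I_{GR}[\bar g]-\frac{c}{e^2}\int u\la f,\Gamma[\bar g]\ra\,d\eta .
\]
Their solution is $\bar g=\bar g^{(0)}+(c/e^2)\bar g^{(1)}$. Here $\bar g^{(0)}$ is
the vacuum solution with the prescribed boundary metric, and $\bar g^{(1)}$ is
the solution for $c/e^2=1$ with unperturbed boundary metric. Both are constructed
below. Define
\begin{equation}
\cM=\int u\la f,\Gamma[\bar g^{(0)}]\ra\,d\eta,\qquad
\cW=\int u\la f,\Gamma[\bar g^{(1)}]\ra\,d\eta=2I_{GR}[\bar g^{(1)}].
\end{equation}
Take the product of (\ref{Pbar}) with $f$ and integrate, using (\ref{feq}). This
gives
\begin{equation}\label{cvalue}
c\,(\cN+\cW/e^2)=\la f,\bA\ra_{\eta=0}-\cM .
\end{equation}

This condition is also sufficient for a regular solution to exist. To see this,
set $\bA_\eta=0$ and integrate (\ref{Pbar}) backwards from the boundary. The
source $cf+u\Gamma$ decays exponentially. The solution is therefore a sum of a
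term growing like $e^{-2L\eta}$, a constant null vector of $C|_{\chi=-1}$, and a
regular remainder. The coefficient of the growing term is proportional to
$\lim_{\eta\to-\infty}\la f,\bA\ra$, which vanishes by (\ref{cvalue}). The
constant term is a closed, hence exact, one-form on $S^3$. It is removed by a
gauge transformation which is trivial near the boundary. If the harmonic has no
$f$, there is no growing term and no condition. Uniqueness of $\bA$ up to gauge
follows because (\ref{Pbar}) is of first order.

The cross term between $\bar g^{(0)}$ and $\bar g^{(1)}$ in $I_{GR}$ vanishes,
since the first is a solution and the second has zero boundary data. Inserting
(\ref{cvalue}) in (\ref{I2}), we obtain for each harmonic
\begin{equation}\label{master}
\boxed{\;I_2=I_{GR}[\bar g^{(0)}]+\frac1{2e^2}\left[\la\bA,C\bA\ra
+\frac{\big(\la f,\bA\ra-\cM\big)^2}{\cN+\cW/e^2}\right]_{\eta=0}.\;}
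\end{equation}
The last term is absent if there is no $f$. Outside the triplet $T_a$ the
quantities $I_{GR},\cM,\cW$ are absent, and (\ref{master}) with (\ref{fgen}) is
the full answer. If complex harmonics are used, products of boundary amplitudes
are to be read as Hermitian products.

It remains to solve the gravitational equations. Spatial diffeomorphisms allow
us to take
\begin{equation}
N=1+\phi Q,\qquad N^i=jS_i+\sigma\nabla_iQ,\qquad h=\exp(2\zeta Q+2d\,G),
\end{equation}
so that $\Gamma=2d\,G-jY_1+(\phi-\zeta)X_1-\sigma X_2$. In these variables the
standard second order action (cf.\ \cite{HaHa}) is
\begin{equation}\label{IGR}
I_{GR}=\int\! a^2\Big[\tfrac12(d'^2+k^2d^2)+\tfrac m4j^2
-3Z^2-k^2(\sigma^2+2\sigma Z)-m(\zeta^2+2\phi\zeta)\Big]d\eta ,
\end{equation}
with $Z=\zeta'+t\phi$. Its scalar part comes from expanding the ADM integrand
\begin{multline*}
\frac{a^2}2\Big\{\frac{e^{3\zeta}}{N}\big[-6X^2+4X\nabla^2\sigma
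+(\nabla_i\nabla_j\sigma)^2-(\nabla^2\sigma)^2\big]\\
-Ne^{\zeta}\big[6-4\nabla^2\zeta-2(\nabla\zeta)^2\big]+6(1-t^2)Ne^{3\zeta}\Big\},
\end{multline*}
where $X=\zeta'-t-\nabla\sigma\cdot\nabla\zeta$ and factors of $Q$ are understood.
The expansion leaves a boundary term $9a^2t\zeta^2$. This is accounted for by our
definition of $a$, since the volume radius is $a(1+\frac32\zeta^2)$ and
$\partial I_0/\partial a=6Vat$.

For $n=2$ there is no $f$, and (\ref{IGR}) reduces to $-3\int a^2(Z+\sigma)^2d\eta$,
which vanishes on shell. Only the term $\la\bA,C\bA\ra$ survives. We now take
$n\ge3$.

\medskip\noindent{\bf 1) Tensor modes.}
Write $F=e^{n\eta}/\Delta$. The sourced equation is
\begin{equation}\label{deq}
-(a^2d')'+k^2a^2d=2uF .
\end{equation}
Its homogeneous solutions are $e^{\pm n\eta}(n\mp t)/a$. Only the first, $d_+$, is
regular. It has no zeros and obeys $d_+'/d_+=k^2/(n-t)$. With
$\mathfrak m(\eta)=\int_{-\infty}^\eta2uFd_+$ we have
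$d^{(1)}=d_+\int_\eta^0\mathfrak m/(ad_+)^2$, and so
\begin{equation}\label{WT}
I^T_{GR}=\frac{a^2k^2d^2}{2(n-t)},\qquad
\cM^T=\frac{\mathfrak m(0)}{d_+(0)}\,d\equiv Md,\qquad
\cW^T=\int\frac{\mathfrak m^2}{a^2d_+^2}\,d\eta\equiv\frac w{a^2}.
\end{equation}

\noindent{\bf 2) Vector modes.}
Here $\la f,\Gamma\ra=-2e^{n\eta}j$, and the equation for $j$ is algebraic. It
gives $j^{(0)}=0$ and $j^{(1)}=-4ue^{n\eta}/(ma^2)$. Hence $I^V_{GR}=\cM^V=0$ and
\begin{equation}\label{WV}
\cW^V=\frac8m\int\frac{u^2e^{2n\eta}}{a^2}\,d\eta\equiv\frac{8v}{ma^2}.
\end{equation}

\noindent{\bf 3) Scalar modes.}
Put $q=2k^2u_0F$, so that $q'=bq$. From (\ref{modes}),
\[
u\la f,\Gamma\ra=-q(\phi-\zeta)-q'\sigma .
\]
A time shift $\eta\to\eta+\vartheta Q$ generates $\zeta=-t\vartheta$,
$\phi=\vartheta'-t\vartheta$ and $\sigma=\vartheta$. It changes this source by the
total derivative $-(q\vartheta)'$.

Since $t(\eta)\ne0$, we can gauge $\zeta$ away whenever its boundary value is
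zero. The equations of the gauge-fixed variables follow from the remaining ones
by the Bianchi identity. The equations for $\phi$ and $\sigma$ are algebraic, with
the unique solution
\[
t\phi^{(1)}=\frac{q'-q/t}{2ma^2},\qquad
\sigma^{(1)}=-t\phi^{(1)}+\frac{q'}{2k^2a^2}.
\]
Using $(t^{-1}a^{-2})'=(3-t^{-2})a^{-2}$ we find
\begin{align}
\cW^S&=\int\Big[\frac{(q'-q/t)^2}{2m}-\frac{q'^2}{2k^2}\Big]\frac{d\eta}{a^2}
=\frac1{2m}\Big[-\frac{q^2}{ta^2}\Big|_{\eta=0}
+3\int\Big(q^2+\frac{q'^2}{k^2}\Big)\frac{d\eta}{a^2}\Big]\nonumber\\
&\equiv\frac{2k^2u^2}{ma^2}\Big(3s-\frac{k^2}t\Big).\label{WS}
\end{align}
The vacuum solution is a pure time shift, on which the integrand of (\ref{IGR})
equals $m(a^2t\vartheta^2)'$. Therefore
\begin{equation}
I^S_{GR}=\frac{ma^2\zeta^2}{t},\qquad \cM^S=\frac{2k^2u\zeta}{t}.
\end{equation}

\section{The Wave Function}

To evaluate $M,w,v,s$ we again move the boundary along a fixed background. Their
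definitions imply
\begin{equation}\label{odes}
\begin{aligned}
M'+\Big(b+\frac{k^2}{n-t}\Big)M&=2u,\qquad & w'+2(n+p)w&=M^2,\\
v'+2(n+t)v&=u^2, & s'+2(n+p)s&=k^2+b^2 .
\end{aligned}
\end{equation}
Each equation has only one solution which is bounded at $-\infty$. Using
(\ref{flow}), (\ref{PhiODE}) and $p'=-(2\chi+p)p$, one verifies that
\begin{align}
M&=\frac{u-p\psi}{n-t},\qquad s=n-t+\tfrac13\Theta p^2,\label{Ms}\\
v&=u^2\Phi+u(2b\Phi-1)p+v_\infty p^2,\qquad
v_\infty=\Big(b^2-\frac{k^2}3\Big)\Phi-\frac{n-2\chi}3 .\label{v}
\end{align}
For the remaining function we write
\begin{equation}\label{w}
w=\frac{U_0+U_1p+U_2p^2-(n^2-t^2)M^2}{2nk^2}.
\end{equation}
Then $U=U_0+U_1p+U_2p^2$ must satisfy $U'+2(n+p)U=4u(n+t)(u-p\psi)$. Comparing
powers of $p$ gives
\begin{gather*}
U_0'+2nU_0=4u^2(n+\chi),\qquad U_1'+2bU_1+2U_0=4u^2-4u(n+\chi)\psi,\\
U_2'+2(n-2\chi)U_2+U_1=-4u\psi ,
\end{gather*}
which are solved by
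\begin{equation}\label{U}
\begin{aligned}
U_0&=2nu\psi-u^2,\qquad U_1=(4n^2-8n\chi+2u)\psi-6nu,\\
U_2&=\Big[\tfrac23n(n^2+5)-(4n^2+6)\chi+4n\chi^2+2\chi^3\Big]\Theta
+\chi^2+4n\chi-n^2-4 .
\end{aligned}
\end{equation}

We can now write (\ref{master}) explicitly. Let $\delta_+$ be $1$ for $\lambda=+n$
and $0$ for $\lambda=-n$. The contributions of one tensor, vector and scalar
harmonic to $I_2$ are
\begin{align}
I^T={}&\frac{a^2k^2d^2}{2(n-t)}+\frac1{2e^2}\left[(\chi-\lambda)\mu^2
+\delta_+\frac{(\mu-Md)^2}{D^T}\right],\label{IT}\\
I^V={}&\frac1{2e^2}\Big[-(\lambda+2\chi)\rho^2+2m\rho\nu-m(\lambda-2\chi)\nu^2
+\delta_+\frac{m\big(\rho-(n-2\chi)\nu\big)^2}{D^V}\Big],\label{IV}\\
I^S={}&\frac{ma^2\zeta^2}t+\frac1{2e^2}\Big[4k^2\alpha\beta
-2\chi\big(3\alpha^2+k^2\beta^2-2m\alpha\gamma-m\gamma^2\big)\nonumber\\
&\hspace{3cm}+\frac{4k^2m}{D^S}
\Big(\alpha-b\beta+(1-\chi b)\gamma+\frac{u\zeta}t\Big)^2\Big],\label{IS}
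\end{align}
where
\begin{equation}\label{D}
\begin{gathered}
D^T=\Phi+\frac{w}{e^2a^2},\qquad D^V=\frac n2-\chi-u\Phi+\frac{2v}{e^2a^2},\\
D^S=R+\frac{2u^2}{e^2a^2}\Big[3(n-t)+\Theta p^2-\frac{k^2}t\Big].
\end{gathered}
\end{equation}
For $n=2$ the terms containing $D^V$ and $D^S$ are omitted.

\medskip
{\it The denominators do not vanish for any $n\ge3$, $\chi<1$, $e>0$ and finite
$a$ with $Ha\ne1$. The linearized no-boundary problem is therefore always
solvable, and (\ref{master}) is its action.}
\medskip

To prove this, note that each $D$ is a positive multiple of $\cN+\cW/e^2$, and
that $\cN>0$. If $u=0$ then $\cW=0$, so let $u\neq0$. In the Euclidean region
$t<0$, and (\ref{WT}), (\ref{WV}) and (\ref{WS}) are all positive.

In the Lorentzian region ${\rm Im}\,a^{-2}=\frac12H^2\sinh2\eta\,\sin2\tau$ has
one sign for $\eta<0$. Thus $\cW^V$ is not real. The source in (\ref{deq}) is
real, and multiplying that equation by the complex conjugate of $d^{(1)}$ gives
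\[
\overline{\cW^T}=\int a^2\big(|d^{(1)\prime}|^2+k^2|d^{(1)}|^2\big)\,d\eta .
\]
So $\cW^T$ is not real either.

The bracket in $D^S$ is real only if $|t|^2(3+2\chi\Theta)=k^2$, and it then equals
$3n+\Theta\chi^2-\Theta|t|^2$. For $x\ge0$ the function $e^{nx/2}\Delta(-x)$ is
convex, so it is at least $1+(n/2-\chi)x$. By (\ref{PhiTheta}) this gives
$\Theta\le2/(n-2\chi)$, and hence
\[
3+2\chi\Theta\ge(3n/2-\chi)\Theta\ge n\Theta .
\]
It follows that $\Theta|t|^2<n$. The bracket is therefore positive whenever it is
real, which completes the proof.

\medskip
Let us compare with \cite{KKLM}. At $\chi=-1$ we have $u=0$ and $\Phi=1/(2n+2)$.
In the gauge $\nu=\gamma=0$, and for $\lambda=\pm n$, the square brackets in
(\ref{IT})--(\ref{IS}) become
\[
(n\pm1)\mu^2,\qquad (n\mp2)\rho^2,\qquad
\frac2n\left[(n^2+2)\alpha^2+4k^2\alpha\beta+k^2(n^2-2)\beta^2\right].
\]
These are the exponents found there for a pure gauge background, with
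$\rho=\rho_n/\sqrt2$, $\alpha=\gamma_n/\sqrt6$ and $\beta=-\sigma_n/(\sqrt6k^2)$.
At fixed $a,\chi$ and large $n$, eq.~(\ref{IT}) gives
\[
I^T=\tfrac12a^2(n+t)d^2+\frac1{2e^2}\left[(n\mp\chi)\mu^2-4\delta_+u\,d\mu\right]+O(1/n).
\]
This is their next-to-leading result. Their scale factor differs from the volume
radius at second order, which adds $-2a^2td^2$.

The exact formula also has a feature which no finite order in the mixing shows.
The pure gravity term $ma^2\zeta^2/t$ diverges at the turning point $Ha=1$. For
$u\neq0$ the last term of (\ref{IS}) has the opposite pole, so $I^S$ has a finite
limit there.

\section{Damping of the Perturbations}

We call a set of modes damped if ${\rm Re}\,I_2$ is positive definite on it, at
fixed $a$ and $\chi$.

Consider first the harmonics with $J=L+T+1$, for any gauge group. They are gauge
invariant and have no $f$. Their exponent is exactly
\begin{equation}
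\frac1{2e^2}\left[2L+2+(1+\chi)T\right]\la\bA,\bA\ra
\end{equation}
for all $a$. They are all damped if and only if $\chi>-1-2/T_{\max}$, where
$T_{\max}$ is the largest isospin in the gauge algebra. For $SO(3)$ the lowest
tensor mode thus has an inverted Gaussian when $\chi<-3$. The ground state
behaviour found at large $n$ does not extend to every mode.

We now take the group $SO(3)$ and $-1<\chi<0$. This is the range between the
vacuum and the sphaleron, where our saddle point has lower action than its mirror
image. A gauge transformation shifts $\chi$ at second order, so a statement about
the vector and scalar modes requires a gauge. We use the slice (\ref{coulomb}),
which is orthogonal to the gauge orbit.

Let $a\to\infty$ and put $\kappa=H^2/e^2$. Then $t^2/(e^2a^2)\to-\kappa$ and
$M\to\psi$, and the variable $\zeta$ drops out of ${\rm Re}\,I_2$. The
denominators become real:
\begin{equation}\label{Dinf}
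D^T=\Phi-\kappa w_\infty,\qquad D^V=\frac n2-\chi-u\Phi-2\kappa v_\infty,\qquad
D^S=R-2\kappa u^2\Theta ,
\end{equation}
with $w_\infty=(\psi^2+U_2)/(2nk^2)$. For $\lambda=+n$,
\begin{equation}\label{late}
2e^2\,{\rm Re}\,I^T\to\frac{nk^2}{\kappa}d^2-b\mu^2+\frac{(\mu-\psi d)^2}{D^T}.
\end{equation}
By the $\mu\mu$ entry and the determinant, this form is positive definite if and
only if
\begin{equation}\label{crit}
D^T>0\qquad{\rm and}\qquad
\kappa\Big(\frac{\psi^2}{nk^2}-w_\infty\Big)<\frac1b-\Phi .
\end{equation}
For $n=3$ the second condition is $\kappa<\kappa_c$, where
\begin{equation}\label{kc}
\kappa_c(\chi)=\frac{48}{\psi^2-U_2}\Big(\frac1{3-\chi}-\Phi\Big)\bigg|_{n=3}.
\end{equation}
In appendix B we prove that
\begin{equation}\label{kcb}
16(1-\chi)<u^2\kappa_c<16(2-\chi),
\end{equation}
and that every other positivity condition, in every sector, holds whenever
$u^2\kappa<16(2-\chi)$. This establishes the following result.

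\medskip
{\it For $SO(3)$ and $-1<\chi<0$, the late time Gaussian exists and is damped in
all graviton and gauge modes on the slice (\ref{coulomb}) if and only if
$H^2/e^2<\kappa_c(\chi)$. The first mode to fail is the $n=3$ tensor mode with
$\lambda=+3$.}
\medskip

In particular $H^2/e^2\le16$ is sufficient throughout this range. As $\chi\to0$ we
have $\Phi=6\ln2-4$, $\psi=67-96\ln2$ and $U_2=28\psi-13$ for $n=3$, so that
$\kappa_c\to21.5$ to three figures.

Below the threshold we may integrate $|\Psi|^2$ over $\mu$. Gravitons with
$\lambda=-n$ keep the de Sitter variance $H^2/(2Vnk^2)$. For the other helicity
(\ref{late}) gives
\begin{equation}
\frac{\la d^2\ra_+}{\la d^2\ra_-}
=\left[1-\frac{\kappa\,b\,\psi^2}{nk^2(1-bD^T)}\right]^{-1}>1 .
\end{equation}
This ratio behaves as $1+9\kappa u^2/(2n^4)$ at large $n$, and for $n=3$ it
diverges at $\kappa_c$. The mirror saddle point enhances the opposite helicity.

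\section{Conclusions and Outlook}

We have obtained the Gaussian no-boundary wave function of the EYM system in
closed form. In each harmonic the exponent is the de Sitter term, plus the Hessian
of the Chern--Simons functional, plus at most one square. All graviton--gluon
mixing is contained in that square, and its denominator has no zero at finite
size. For $SO(3)$ this led to a sharp criterion for damping and to the exact
helicity asymmetry of the gravitons.

These results concern the exponent at the symmetric saddle points, to second order
in the perturbations. We have not computed the one-loop prefactor, and we have not
addressed the choice of contour in the path integral. The prefactor seems a natural
next step, because the mixing has rank one in each harmonic. Backgrounds with
non-zero YM energy, such as wormholes, are not self-dual and will need another
method.

\appendix
\numberwithin{equation}{section}
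\section*{Appendices}

\section{Modes of Arbitrary Isospin}

Put $\Pi=2\bL+2\xi\bT$. Then $C=\Pi\cdot\bS+2$, and the constraint in (\ref{feq})
is $\Pi_bf_b=0$. We have
\[
\big((\Pi\cdot\bS)^2\big)_{ab}=\Pi^2\delta_{ab}-\Pi_b\Pi_a,\qquad
[\Pi_a,\Pi_b]=-4\big((\bL+\xi^2\bT)\cdot\bS\big)_{ab}.
\]
Differentiating (\ref{feq}), and using the constraint and $u=4\xi(1-\xi)$, we find
\[
(\partial_\eta-1)^2f=\big[(C+1)^2-u\,\bT\cdot\bS\big]f=\big[(\Pi+2\bS)^2+1\big]f .
\]
The last operator is diagonal on the states $|\ell\ra$, with eigenvalue
\[
(2\ell+1)^2(1-\xi)+(2J+1)^2\xi-4T(T+1)\xi(1-\xi).
\]
Since $\partial_\eta=2\xi(1-\xi)\partial_\xi$, each component of $e^{-\eta}f$ obeys
a hypergeometric equation \cite{tH}. Its exponents are $\pm(\ell+\frac12)$ at
$\xi=0$, $\pm(J+\frac12)$ at $\xi=1$, and $-T$, $T+1$ at infinity. Taking the
regular solution in each component, and using $\xi/(1-\xi)\propto e^{2\eta}$, we get
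\begin{equation}\label{fgen}
f=e^{2L\eta}(1-\xi)^{L-J-1}\sum_\ell c_\ell\,\xi^{\ell-L+1}\,
{}_2F_1(\ell-J-T,\ \ell-J+T+1;\ 2\ell+2;\ \xi)\,|\ell\ra .
\end{equation}
The case $\chi_0=-1$ is included by continuity. The series terminate, because
$J+T-\ell$ is a non-negative integer. Hence $\cN$ is the integral of a rational
function of $\xi$.

The lowest power of $\xi$ in each component of $f'=-Cf$ fixes the constants:
\begin{equation}
c_{L-1}=1,\qquad c_L=-\frac{r_L}{L+1},\qquad c_{L+1}=\frac{r_Lr_{L+1}}{(L+1)(2L+3)} .
\end{equation}
Here $r_\ell=\la\ell|\bT\cdot\bS|\ell-1\ra$, with phases chosen so that
$r_\ell\ge0$. The standard recoupling formulae \cite{Edmonds} give
\begin{equation}
r_L^2=\frac{(L+1)\,\Omega(L)}{4L^2(2L+1)},\qquad
r_{L+1}^2=\frac{L\,\Omega(L+1)}{4(L+1)^2(2L+1)},
\end{equation}
where $\Omega(\ell)=[(J+T+1)^2-\ell^2][\ell^2-(J-T)^2]$.

\section{Late Time Estimates}

Put $y=-\chi\in(0,1)$ and $x=-\eta$. In this appendix $u$ is always the boundary
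value. The function $\Delta=\cosh x+y\sinh x$ satisfies $e^{yx}\le\Delta\le e^x$ and
$\sinh x\le x\Delta$. Hence
\begin{equation}\label{B1}
\frac1{2(n+1)}\le\Phi\le\frac1{2b},\qquad \Theta\le\frac3{2(n+2y)} .
\end{equation}
As $|\tau|\to\pi/2$ we have $a(\eta)^{-2}\to-H^2\sinh^2x$. Then (\ref{WV}) gives
\begin{equation}\label{B2}
0<v_\infty=u^2\int_0^\infty e^{-2nx}\Delta^{-4}\sinh^2x\,dx\le\frac{u^2}{4n^3}.
\end{equation}

In the same limit $d^{(1)}\to-H^2z\sinh x$, with $z=O(x^2)$ at $x=0$. By
(\ref{deq}) and (\ref{WT}),
\[
-z''+\Big(n^2+\frac2{\sinh^2x}\Big)z=\mathcal J\equiv2ue^{-nx}\Delta^{-3}\sinh x,
\qquad w_\infty=\int_0^\infty\mathcal Jz\,dx .
\]
Integration by parts gives $w_\infty\ge2\sqrt2\,n\int z^2/\sinh x\,dx>0$. The
Schwarz inequality then yields
\begin{equation}\label{B3}
w_\infty\le\int_0^\infty\frac{\mathcal J^2\sinh x}{2\sqrt2\,n}\,dx
\le\frac{\sqrt2\,u^2}{n}\int_0^\infty x^3e^{-(2n+3y)x}dx
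=\frac{6\sqrt2\,u^2}{n(2n+3y)^4}.
\end{equation}

\medskip\noindent{\bf 1) Tensor modes.}
For $n=3$ the ratios of successive coefficients in the two series (\ref{PhiTheta})
are at least $2/5$ and $2/3$. Thus
\[
\Phi\ge\frac5{8(4+y)},\qquad \Theta\ge\frac9{10(2+y)} .
\]
Together with (\ref{B3}) this gives
\[
\frac1{u^2}\Big(\frac{\psi^2}{24}-w_\infty\Big)
\ge\frac1{(2+y)^2}\Big(\frac{27}{800}-\frac{\sqrt2}{162}\Big)>\frac1{40(2+y)^2}.
\]
Therefore
\[
u^2\kappa_c<\frac{5(17+3y)(2+y)^2}{(3+y)(4+y)}
\le5\cdot\frac{17}4\cdot\frac34\,(2+y)<16(2+y).
\]

By (\ref{B1}) and $w_\infty>0$, the second condition in (\ref{crit}) holds whenever
\[
u^2\kappa\le\frac29\,nk^2\,\frac{(n+2y)^2}{n+y}.
\]
For $n=3$ the right side is at least $16(1+y)$, which completes the proof of
(\ref{kcb}). For $n\ge4$ it exceeds $53$.

Assume from now on that $u^2\kappa<16(2+y)$, so that $u^2\kappa<48$. Then the
second condition in (\ref{crit}) holds for all $n\ge4$. The first holds for all
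$n\ge3$, because
\[
\frac{u^2\Phi}{w_\infty}\ge\frac{4n^5}{3\sqrt2\,(n+1)}>57 .
\]
The modes with $\lambda=-n$ are damped, since $n+\chi>0$.

\medskip\noindent{\bf 2) Vector modes.}
For $n=2$ the slice (\ref{coulomb}) contains no vector mode. For $n\ge3$ and
$\lambda=-n$, the bracket in (\ref{IV}) equals
\[
\rho^2\left[3n-2y+(n-2y)^3/m\right],
\]
which is positive. For $\lambda=+n$ put $n_+=n+2y$. By (\ref{B1}) and (\ref{B2}),
\[
\frac{n_+}2>D^V>\frac n2-\frac1{2n}-\frac{24}{n^3}>0 .
\]
The bracket, divided by $\rho^2$, is therefore
\[
-3n-2y-\frac{n_+^3}m+\frac{(m+n_+^2)^2}{mD^V}
>-3n_+-\frac{n_+^3}m+4n_++\frac{2n_+^3}m>0 .
\]

\medskip\noindent{\bf 3) Scalar modes.}
For $n=2$ we have $\alpha=2y\beta$, and the bracket in (\ref{IS}) is
$6y(5+4y^2)\beta^2$, which is positive. For $n\ge3$ we have $R\ge39+48y$, while
(\ref{B1}) gives $2\kappa u^2\Theta<32+16y$. Hence $0<D^S<R$. Eliminating $\gamma$
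by (\ref{coulomb}), we find that the bracket is at least
\begin{multline*}
2y\Big(1-\frac1m\Big)\alpha^2+2y\Big(k^2-\frac{4y^2}m\Big)\beta^2
+4\Big(k^2+2y^2+\frac{2y^2}m\Big)\alpha\beta\\
+\frac{4k^2m}R(p_1\alpha-p_2\beta)^2,
\end{multline*}
where $p_1=(m+1+yb)/m$ and $p_2=b+2y(1+yb)/m>b$.

If $\alpha\beta\ge0$ this is positive unless $\alpha=\beta=0$. If $\alpha\beta<0$ we
use
\[
(p_1\alpha-p_2\beta)^2\ge4p_1b\,|\alpha\beta|,\qquad
2y^2\Big(1+\frac1m\Big)\le\frac3{10}k^2 .
\]
It is then enough that $4b(m+1+yb)>\frac{13}{10}R$. Five times the difference of the
two sides is
\[
7n^3-\tfrac{55}2n+(n^2-21)y-\tfrac{37}2ny^2-19y^3\ \ge\ 7n^3-46n-31,
\]
which is positive for $n\ge3$. This completes the proof.

\end{document}
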